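# Finite Sets and Their Pairs

Claude

*Autonomous unpublished manuscript*

## Preface

Color the pairs $a\subsetneq b$ of finite subsets of an infinite set with finitely many colors. Must there be a family of finite sets, with a member above every finite set, whose pairs all have the same color? For countable sets, Ramsey's theorem says so. Jech and Shelah showed in 1991 that the answer is the same for sets of cardinality $\aleph_1$. They left open whether ZFC proves it for larger sets.

We show that ZFC proves it for every infinite set.

The method resembles one in Katz's theory of set size: let an ultrafilter settle each question by consulting finite sets, and then keep only finite sets which give the settled answers. On a large set, the wrong ultrafilter may settle the questions in a way that no suitable family can match. So we settle them in stages, holding back enough finite sets at each stage to go on.

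We end by returning to set size. Given as many subsets of an infinite set as it has elements, there is one cofinal family of finite sets along which all of their size comparisons stabilize.

# 1 Introduction

## 1.1 The Problem

Let $X$ be an infinite set and let $\mathrm{Fin}(X)$ be the family of its finite subsets. A family $H\subseteq\mathrm{Fin}(X)$ is *cofinal* iff every finite subset of $X$ is included in a member of $H$. A *coloring* of $X$ is a function $F$, with finitely many values, defined on the pairs $(a,b)$ from $\mathrm{Fin}(X)$ for which $a\subsetneq b$. The principle at issue is:

> **PARTITION.** Every coloring of $X$ is constant on the pairs drawn from some cofinal family.

If $X$ is countable, we may take a cofinal chain and apply Ramsey's theorem to it. If $X$ is uncountable, there is no cofinal chain, and a new difficulty appears. Suppose infinitely many members of $H$ have been chosen and we want another. We enlarge a candidate until it has the right color with the members it contains. But the enlarged set may contain further members, so we have to enlarge it again. Nothing says that this will stop.

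Our result is:

**Theorem 1.1.1 (ZFC).** PARTITION holds for every infinite set.

## 1.2 Sizes and partitions

Katz [6, Definition 6.2.4] compares two sets of natural numbers by counting them in each initial segment and accepting the verdict of an ultrafilter. To represent the smaller set by a subset of the larger, he passes to the segments on which the verdict is correct and builds the subset along them [6, Theorem 6.2.5].

For such a construction to work, the surplus of the larger set should not decrease from one chosen segment to the next. Blass, Di Nasso and Forti [1] study the ultrafilters for which this can always be arranged. On an uncountable set, finite subsets take the place of initial segments. Asking for a cofinal family on which the surplus never decreases is then asking for an instance of PARTITION. This is how the problem arises in the work of Di Nasso and Forti [2, 3].

The problem itself is older. Jech [4] introduced partition properties of this kind. Jech and Shelah [5] proved PARTITION in ZFC for $|X|=\aleph_1$, and obtained a consistency result for other directed sets. Forti [3] records that the case of larger sets was left open. He also discusses an unbalanced form, stated for all cardinals in [2], where one of two colors need only occur along an infinite chain. Theorem 1.1.1 implies that form, since every cofinal family contains an infinite chain.

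We borrow three ideas. One is the passage from ultrafilter verdicts to finite sets which bear them out, seen also in Katz; on a countable set, this is the familiar ultrafilter proof of Ramsey's theorem. Growing the family through approximations, with some finite sets held back for later use, is modeled on [5]. Reducing a problem to smaller ones along a chain of elementary submodels is a standard method, surveyed in [7].

What we add is a stronger statement, which can be carried through an induction on cardinality, and a notion of largeness which gets that induction past every limit stage. No theorem from these sources is needed in the proof.

## 1.3 Aims and outline

Chapter 2 formulates the stronger statement and proves it for countable sets. Chapter 3 develops the notion of largeness. Chapter 4 carries out the induction and derives PARTITION. Chapter 5 applies the result to sizes. The Appendix lists the background we assume.

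# 2 Surveys

## 2.1 Questions and markers

A coloring lets a finite set $a$ put a question to each larger set $b$: what color do we have together? It will help to allow questions of any sort.

**Definition 2.1.1.** Let $\lambda$ be an infinite cardinal. A *survey of size $\lambda$* consists of:

(a) sets $P\subseteq X$, both of cardinality $\lambda$;

(b) a set $E$ of at most $\lambda$ *questions*, and a finite non-empty set $R$ of *answers*;

(c) for each $b\in\mathrm{Fin}(X)$, a function $t_b\colon E\to R$ and a finite set $q(b)\subseteq E$.

Read $t_b(e)$ as *the answer $b$ gives to $e$*, and $q(b)$ as *the questions $b$ raises*.

Each set we choose will carry a point of $P$ as its marker. Any other chosen set which contains the marker must answer the first set's questions correctly.

**Definition 2.1.2.** Suppose we have a partial function $T$ from $E$ to $R$, a set $M\subseteq P$ of *markers*, and a set $b_m\in\mathrm{Fin}(X)$ for each $m\in M$. Let $b\in\mathrm{Fin}(X)$.

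(a) $b$ is *correct on* $Q\subseteq E$ iff $Q\subseteq\mathrm{dom}\,T$ and $t_b$ agrees with $T$ on $Q$.

(b) $b$ *respects* the marker $m$ iff $b$ is correct on $q(b_m)$.

(c) $b$ is *clean* iff it respects every marker it contains.

**Definition 2.1.3.** These data form a *solution over* a set $Y$ iff $\mathrm{dom}\,T=E\cap Y$ and the following hold.

> **MARK.** For each marker $m$, we have $m\in b_m\subseteq Y$.
>
> **RESPECT.** Each $b_m$ respects every marker it contains, other than $m$.
>
> **COVER.** Every non-empty finite subset of $X\cap Y$ is included in some $b_m$.
>
> **CLEAN.** If $x\subseteq X\cap Y$ and $Q\subseteq E\cap Y$ are finite, there is a clean $b$, correct on $Q$, with $x\subseteq b\subseteq Y$.

A *solution* is a solution over $X\cup E$.

**Theorem 2.1.4.** Every survey has a solution.

The proof is by induction on the size of the survey. It ends in Section 4.4.

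## 2.2 The countable case

**Lemma 2.2.1.** Every survey of size $\omega$ has a solution.

*Proof.* Let $\mathcal U$ be an ultrafilter on $\mathrm{Fin}(X)$ which is *fine*, that is, contains $\{b:x\subseteq b\}$ for every finite $x\subseteq X$. Since $R$ is finite, we may define $T$ by
$$T(e)=r\quad\text{iff}\quad\{b:t_b(e)=r\}\in\mathcal U .$$
So, for finite $x$ and $Q$, some finite superset of $x$ is correct on $Q$.

Write $X$ and $E$ as increasing unions of finite sets $x_n$ and $Q_n$. Let $u_{-1}=\emptyset$. For each $n\ge0$, pick $m_n\in P\setminus u_{n-1}$, and then pick a finite
$$u_n\supseteq u_{n-1}\cup x_n\cup\{m_n\}$$
which is correct on $Q_n\cup\bigcup_{0\le k<n}q(u_k)$. Notice that $m_k\in u_n$ iff $k\le n$.

Take as markers the $m_n$ with $n$ even, and let $b_{m_n}=u_n$. MARK, RESPECT and COVER are immediate. The $u_n$ with $n$ odd are clean, and they establish CLEAN. ∎

## 2.3 Why we cannot use just any ultrafilter

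In Lemma 2.2.1 any fine ultrafilter would do. The following example shows that this fails for larger sets. It is not used later.

**Example 2.3.1.** Let $X=\lambda=2^{\aleph_0}$. Since $\lambda^{\aleph_0}=\lambda$ and $\lambda$ has uncountable cofinality, we can list all $\omega$-sequences of finite subsets of $\lambda$, with repetitions, as $\langle a^\alpha_j:j<\omega\rangle$ for $\alpha<\lambda$, so that $a^\alpha_j\subseteq\alpha$.

Let $k(b)$ be the greatest $k\le|b|$ such that $a^\alpha_j\subseteq b$ whenever $\alpha\in b$ and $j<k$. Let $F(a,b)=0$ if $|a|<k(b)$, and $F(a,b)=1$ otherwise.

Every finite set has finite supersets $b$ with $k(b)$ as large as we like. Indeed, closing off under the first $k$ terms of each sequence only adds smaller ordinals, so it stops, by König's lemma. Hence some fine ultrafilter gives every $a$ the verdict $0$.

Suppose that $F$ were constantly $0$ on a cofinal $H$. Pick $a_j\in H$ with $|a_j|>j$, and let $\alpha$ list this sequence. Pick $b\in H$ including $a_0\cup\{\alpha\}$, and let $k=k(b)$. Since $F(a_0,b)=0$, we have $k>0$. But then $a_{k-1}\subsetneq b$ and $|a_{k-1}|\ge k$, so $F(a_{k-1},b)=1$.

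# 3 Large Families

Throughout this chapter, $\lambda$ is an uncountable cardinal and $\lambda\subseteq X$. The letter $S$ ranges over subfamilies of $\mathrm{Fin}(X)$.

We shall need to choose finite sets which contain given points and avoid all unwanted markers. The markers chosen so far will lie below some ordinal, so it is enough to prescribe a set exactly below that ordinal.

## 3.1 Null families

**Definition 3.1.1.**

(a) A *position* is a pair $\pi=(c,\alpha)$ with $c\in\mathrm{Fin}(X)$ and $\alpha<\lambda$. Its *height* is $\alpha$.

(b) A finite set $b\subseteq X$ *fits* $(c,\alpha)$ iff $c\subseteq b$ and $b\cap\alpha=c\cap\alpha$.

(c) $(c',\alpha')$ *extends* $(c,\alpha)$ iff $c'$ fits $(c,\alpha)$ and $\alpha'\ge\alpha$.

(d) A *level* is an ordinal $\nu$ with $0<\nu\le\lambda$. A *$\nu$-position* is a position of height less than $\nu$. A *$\nu$-extension* is an extension which is a $\nu$-position.

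Extension is reflexive and transitive, and a set which fits an extension of $\pi$ also fits $\pi$. Whenever we write $(\pi,\nu)$, it is understood that $\pi$ is a $\nu$-position.

**Definition 3.1.2.** By recursion on the ordinal $\gamma$:

(a) $S$ is *$0$-null* at $(\pi,\nu)$ iff no member of $S$ fits $\pi$.

(b) For $\gamma>0$, $S$ is *$\gamma$-null* at $(\pi,\nu)$ iff every $\nu$-extension of $\pi$ has a further $\nu$-extension $\pi'$ such that $S$ is $\gamma'$-null at $(\pi',\nu')$ for some $\gamma'<\gamma$ and some level $\nu'\ge\nu$.

$S$ is *null* at $(\pi,\nu)$ iff it is $\gamma$-null there for some $\gamma$.

The level is allowed to rise in (b). This will let an early stage of the construction provide for stages of much greater cardinality.

**Fact 3.1.3.**

(a) If $S$ is $\gamma$-null at $(\pi,\nu)$, it is $\gamma$-null at $(\pi',\nu)$ for every $\nu$-extension $\pi'$ of $\pi$.

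(b) If $S$ is null at $(\pi,\nu)$, and every member of $S'$ which fits $\pi$ is in $S$, then $S'$ is null at $(\pi,\nu)$.

(c) Suppose every $\nu$-extension of $\pi$ has a $\nu$-extension $\pi'$ such that $S$ is null at $(\pi',\nu')$ for some $\nu'\ge\nu$. Then $S$ is null at $(\pi,\nu)$.

(d) If $\pi$ is a $\nu$-position, $\nu\le\nu'$, and $S$ is null at $(\pi,\nu')$, then $S$ is null at $(\pi,\nu)$.

(e) $\mathrm{Fin}(X)$ is never null.

*Proof.* (a) follows from the transitivity of extension, and (b) by induction on $\gamma$.

For (c), there is only a set of positions, so some $\gamma$ exceeds all the ordinals needed as witnesses. (d) follows from (a) and (c).

For (e), take the least $\gamma$ such that $\mathrm{Fin}(X)$ is $\gamma$-null somewhere. It is not $0$, since $c$ fits $(c,\alpha)$. But then 3.1.2b supplies a smaller one. ∎

**Lemma 3.1.4.** If $S_1$ is null at $(\pi,\nu_1)$ and $S_2$ is null at $(\pi,\nu_2)$, then $S_1\cup S_2$ is null at $(\pi,\min(\nu_1,\nu_2))$.

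*Proof.* Let $S_i$ be $\gamma_i$-null at $(\pi,\nu_i)$. We argue by induction on the natural sum of $\gamma_1$ and $\gamma_2$, for all positions and levels at once. By symmetry, assume $\nu_1\le\nu_2$.

If $\gamma_1=0$, the union is null at $(\pi,\nu_2)$ by 3.1.3b, and so at $(\pi,\nu_1)$ by 3.1.3d.

Suppose $\gamma_1>0$. Any $\nu_1$-extension of $\pi$ has a $\nu_1$-extension $\pi'$ such that $S_1$ is $\gamma'$-null at $(\pi',\nu')$, where $\gamma'<\gamma_1$ and $\nu'\ge\nu_1$. Since $\nu_1\le\nu_2$, $\pi'$ is also a $\nu_2$-extension of $\pi$. So $S_2$ is $\gamma_2$-null at $(\pi',\nu_2)$, by 3.1.3a.

By induction, the union is null at $(\pi',\min(\nu',\nu_2))$. This level is at least $\nu_1$, so 3.1.3c applies. ∎

## 3.2 The extension lemma

**Definition 3.2.1.** $S$ is *large* at $(\pi,\nu)$ iff there is no $\nu$-extension $\pi'$ of $\pi$ such that $S$ is null at $(\pi',\nu)$.

By 3.1.3, $\mathrm{Fin}(X)$ is large everywhere, and a superset of a large family is large.

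**Lemma 3.2.2.** Suppose that $S=S_1\cup\dots\cup S_n$ is large at $(\pi,\nu)$ and that $\pi'$ is a $\nu$-extension of $\pi$. Let $K$ be a finite non-empty set of levels, each greater than the height of $\pi'$. Then there is an $i$ such that:

(a) some member of $S_i$ fits $\pi'$, and

(b) for each $\kappa\in K$, $S_i$ is large at $(\pi_\kappa,\kappa)$ for some $\kappa$-extension $\pi_\kappa$ of $\pi'$.

*Proof.* We first show:

(∗) If $\rho$ is a $\nu$-extension of $\pi$, then $S$ is not null at $(\rho,\kappa)$ for any level $\kappa$.

Otherwise, choose such $\rho$ and $\kappa$ so that $S$ is $\gamma$-null at $(\rho,\kappa)$ with $\gamma$ least. If $\gamma=0$ or $\kappa\ge\nu$, then $S$ is null at $(\rho,\nu)$, contrary to largeness. So $\gamma>0$ and $\kappa<\nu$. By 3.1.2b, $S$ is $\gamma'$-null at some $(\rho',\kappa')$, where $\gamma'<\gamma$ and $\rho'$ is a $\kappa$-extension of $\rho$. But $\rho'$ is then a $\nu$-extension of $\pi$, contrary to the choice of $\gamma$.

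Now let $\kappa_0=\min K$. By (∗) and 3.1.4, some $S_i$ is not null at $(\pi',\kappa_0)$. In particular it is not $0$-null there, which gives (a).

For each $\kappa\in K$, $S_i$ is not null at $(\pi',\kappa)$, by 3.1.3d. So the hypothesis of 3.1.3c fails there. A $\kappa$-extension of $\pi'$ witnessing this failure will serve as $\pi_\kappa$. ∎

# 4 Solving Uncountable Surveys

Fix a survey of uncountable size $\lambda$, and assume that all surveys of smaller size have solutions. Renaming points, we may suppose that $P=\lambda$. So Chapter 3 applies.

If $f$ is a finite partial function from $E$ to $R$, let
$$[f]=\{b\in\mathrm{Fin}(X):f\subseteq t_b\}.$$

## 4.1 A chain of hulls

Take a regular $\theta$ so large that the survey and the relation of Definition 3.2.1 belong to $H(\theta)$. Equip $(H(\theta),\in)$ with a well-ordering and with constants for $X,\lambda,E,R,t,q$ and that relation. $\mathrm{Hull}(Z)$ is the Skolem hull of $Z$ in this structure.

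**Definition 4.1.1.** Let $N_0=\emptyset$. Given $N_\xi$, let $\delta_\xi$ be the least ordinal not in $N_\xi$, and let
$$N_{\xi+1}=\mathrm{Hull}(\{\alpha:\alpha\le\delta_\xi\}).$$
Take unions at limits. Stop at the first $\xi^*$ for which $\lambda\subseteq N_{\xi^*}$.

For $\xi<\xi^*$, let $\mu_\xi=\max(\omega,|\delta_\xi|)$, and let $\beta_\xi$ be the ordinal sum $\delta_\xi+\mu_\xi$. Let $\nu_\xi$ be the least ordinal above $\delta_\xi$ in $N_\xi\cup\{\lambda\}$.

The $N_\xi$ increase and the $\delta_\xi$ strictly increase, so the process does stop. For $\xi>0$, $N_\xi$ is an elementary submodel.

**Fact 4.1.2.** $X\cup E\subseteq N_{\xi^*}$. Moreover, for $\xi<\xi^*$:

(a) $|N_{\xi+1}|=\mu_\xi<\lambda$, and every ordinal $\le\beta_\xi$ is in $N_{\xi+1}$.

(b) $N_\xi\cap\nu_\xi=\delta_\xi$, and $\beta_\xi<\nu_\xi\le\lambda$.

*Proof.* $N_{\xi^*}$ includes $\lambda$ and contains a map from $\lambda$ onto $X\cup E$. This gives the first claim.

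(a) The cardinality is clear, since $\delta_\xi<\lambda$. The hull contains $\delta_\xi$ and every ordinal $\le\mu_\xi$, and it is closed under ordinal addition.

(b) The equation is immediate from the definitions, as is $\nu_\xi\le\lambda$. For $\xi=0$, we have $\beta_0=\omega<\lambda=\nu_0$.

For $\xi>0$, $\delta_\xi$ is infinite, so it is enough to show that $\nu_\xi$ is a cardinal. If it were not, then $|\nu_\xi|\in N_\xi\cap\nu_\xi=\delta_\xi$, so $|\nu_\xi|\subseteq N_\xi$. But $N_\xi$ contains a map from $|\nu_\xi|$ onto $\nu_\xi$. So $\delta_\xi$ would be in $N_\xi$. ∎

## 4.2 Reserves

We shall build a solution over each $N_\xi$. To be able to continue, we need to keep some positions at which the answers already given remain available.

**Definition 4.2.1.** Suppose a solution over $N_\xi$ is given, and $\nu$ is a level. A *$\nu$-reserve* is a triple $(c,\alpha,f)$ such that:

(a) $(c,\alpha)$ is a $\nu$-position, $c\subseteq N_\xi$, and $\alpha\in N_\xi\cup\{0\}$;

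(b) $f$ is a finite subset of $T$, and $q(b_m)\subseteq\mathrm{dom}\,f$ for every marker $m\in c$;

(c) $[f]$ is large at $((c,\alpha),\nu)$.

The solution is *stocked* iff it satisfies:

> **STOCK.** For every level $\nu>\delta_\xi$ in $N_\xi\cup\{\lambda\}$, and all finite $x\subseteq X\cap N_\xi$ and $Q\subseteq E\cap N_\xi$, there is a $\nu$-reserve $(c,\alpha,f)$ with $x\subseteq c$ and $Q\subseteq\mathrm{dom}\,f$.

**Definition 4.2.2.** For $\eta<\xi$, a solution over $N_\xi$ *continues* one over $N_\eta$ iff it extends the old function $T$, keeps the old markers with their sets $b_m$, and has no new markers in $N_\eta$.

In a continuation, subsets of $N_\eta$ acquire no new markers. So clean subsets of $N_\eta$ stay clean, and reserves stay reserves.

**Lemma 4.2.3.** There are stocked solutions over the $N_\xi$, for $\xi\le\xi^*$, each continuing all the earlier ones.

*Proof, except for the successor step.* Over $N_0$, take $T$ and $M$ empty. The empty set is clean, and $(\emptyset,0,\emptyset)$ is a $\lambda$-reserve, since $[\emptyset]=\mathrm{Fin}(X)$.

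At a limit $\xi$, take unions. MARK and RESPECT persist. An instance of COVER, CLEAN or STOCK mentions only finitely many members of $N_\xi$. So it is already an instance over some earlier $N_\eta$; for STOCK, note that $\nu>\delta_\xi$ implies $\nu>\delta_\eta$. The witness found over $N_\eta$ still serves. ∎

## 4.3 The successor step

Suppose that $T$, $M$ and $\langle b_m:m\in M\rangle$ form a stocked solution over $N=N_\xi$. Write $N'$ for $N_{\xi+1}$, and drop the subscripts from $\delta_\xi,\mu_\xi,\beta_\xi,\nu_\xi$.

The markers added at this step will come from the interval
$$P'=[\delta,\beta).$$
By 4.1.2, $P'\subseteq N'\setminus N$ and $|P'|=\mu$. Since every successor step draws its markers in this way, and $\beta_\eta<\delta_{\eta+1}$ for each $\eta$, the old markers all lie below $\delta$.

We turn the task of continuing the solution into a survey of size $\mu$.

### 4.3.1 The smaller survey

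Let $L$ be the set of levels in $N'$ which exceed $\beta$. Note that $\lambda\in L$. Let $X'$ be the disjoint union of
$$X\cap N',\qquad E\cap N',\qquad L,$$
and regard $P'$ as a subset of the first part. A finite subset $y$ of $X'$ amounts to a triple $(x_y,Q_y,K_y)$ of finite sets. It lists points to be included, questions to be answered, and levels to be provided for.

For each such $y$ we make two choices.

*First,* by STOCK, choose a $\nu$-reserve $(c_y,\alpha_y,f_y)$ with
$$x_y\cap N\subseteq c_y\quad\text{and}\quad Q_y\cap N\subseteq\mathrm{dom}\,f_y .$$
Let
$$\pi_y=(c_y\cup x_y,\ \beta).$$
By 4.1.2b, $\alpha_y\le\delta<\beta<\nu$. Since $\delta\subseteq N$, we have $x_y\cap\delta\subseteq c_y$. So $\pi_y$ is a $\nu$-extension of $(c_y,\alpha_y)$. Also, $c_y$ is disjoint from $P'$. Hence:

(1) If $b$ fits $\pi_y$, then $b\cap\delta=c_y\cap\delta$ and $b\cap P'=x_y\cap P'$.

*Second,* $[f_y]$ is the union of the finitely many families $[g]$, where $g$ extends $f_y$ to the domain $\mathrm{dom}\,f_y\cup Q_y$. Apply Lemma 3.2.2, with $\pi'=\pi_y$ and $K=K_y\cup\{\lambda\}$. We get one such extension, $g_y$, together with:

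(2) a set $b(y)\in[g_y]$ which fits $\pi_y$;

(3) for each $\kappa\in K_y$, a $\kappa$-extension $\pi_{y,\kappa}$ of $\pi_y$ such that $[g_y]$ is large at $(\pi_{y,\kappa},\kappa)$.

Both $g_y$ and $\pi_y$ are built from finitely many members of $N'$, so they belong to $N'$. By elementarity, we may take $b(y)$ and the $\pi_{y,\kappa}$ in $N'$ as well. Then $b(y)$ and $q(b(y))$ are subsets of $N'$. (Only the individual choices have to be in $N'$. The function making them need not be.)

The smaller survey has the sets $P'\subseteq X'$ and the questions $E\cap N'$. Its answers are those in $R$ and one new answer, $*$. Let
$$t'_y(e)=\begin{cases}g_y(e)&\text{if }e\in\mathrm{dom}\,g_y,\\ *&\text{otherwise,}\end{cases}\qquad\qquad q'(y)=q(b(y)).$$

This survey has size $\mu<\lambda$. So it has a solution: a function $T'$, a set of markers $M'\subseteq P'$, and sets $y_m$ for $m\in M'$.

### 4.3.2 Returning to the given survey

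First we check that the new verdicts are usable:

(4) $T'$ never takes the value $*$, and $T\subseteq T'$.

Let $e\in E\cap N'$. By CLEAN for the smaller survey, there is a $y$ with $e\in Q_y$ which is correct on $\{e\}$. So $T'(e)=g_y(e)\in R$. If $e\in N$, then $e\in\mathrm{dom}\,f_y$, so $g_y(e)=f_y(e)=T(e)$. This proves (4).

Our solution over $N'$ has the function $T'$ and the markers $M\cup M'$. The old markers keep their sets. For $m\in M'$, let
$$b_m=b(y_m).$$

Say that $y$ *settles* a marker $m$ iff $g_y$ is defined, and agrees with $T'$, throughout $q(b_m)$. If $y$ settles $m$, then $b(y)$ respects $m$, by (2). The following observation does the rest of the work.

(5) Suppose that $b$ fits $\pi_y$ and that $m\in b$ is a marker. If $m$ is old, then $y$ settles $m$. If $m$ is new, then $m\in y$; and $y$ settles $m$ provided that it respects $m$ in the smaller survey.

Indeed, an old $m$ is in $c_y$, by (1). So $q(b_m)\subseteq\mathrm{dom}\,f_y$, and $f_y$ is included in both $g_y$ and $T'$.

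A new $m$ is in $x_y$, again by (1). If $y$ respects it, then $t'_y$ agrees with $T'$ on $q'(y_m)=q(b_m)$. By (4), none of these values is $*$, so they are values of $g_y$.

We now verify the five conditions.

**MARK.** For a new marker, $m\in x_{y_m}\subseteq b(y_m)\subseteq N'$.

**RESPECT.** An old $b_m$ contains no new markers. For a new $m$, the set $y_m$ respects every new marker it contains, other than $m$. Apply (5) with $y=y_m$ and $b=b_m$.

**COVER.** Given a non-empty finite $x\subseteq X\cap N'$, COVER for the smaller survey supplies an $m\in M'$ with $x\subseteq x_{y_m}\subseteq b_m$.

**CLEAN.** Let $x\subseteq X\cap N'$ and $Q\subseteq E\cap N'$ be finite. CLEAN for the smaller survey supplies a clean $y$, correct on $Q$, with $x\subseteq x_y$. By (4), $g_y$ is defined on $Q$ and agrees there with $T'$. So $b(y)$ includes $x$ and is correct on $Q$. It is clean by (5).

**STOCK.** Let $x$ and $Q$ be as before, and let $\kappa\in N'$ be a level above $\delta_{\xi+1}$. Then $\kappa\in L$, by 4.1.2a. Choose $y$ as for CLEAN, requiring also that $\kappa\in K_y$. Write $\pi_{y,\kappa}=(c,\alpha)$, and let $f=g_y\cap T'$, the part of $g_y$ which agrees with $T'$.

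Then $x\subseteq c$ and $Q\subseteq\mathrm{dom}\,f$. Condition 4.2.1a holds because $\pi_{y,\kappa}$ is a $\kappa$-position belonging to $N'$. Since $c$ fits $\pi_y$ and $y$ is clean, (5) shows that $y$ settles every marker in $c$; this is 4.2.1b. Finally, $[f]\supseteq[g_y]$, so (3) gives 4.2.1c. Thus $(c,\alpha,f)$ is a $\kappa$-reserve.

The new solution continues the old one, by (4) and because $M'\cap N=\emptyset$. This completes the proof of Lemma 4.2.3.

## 4.4 Summary

*Proof of Theorem 2.1.4.* Use induction on the size of the survey. Lemma 2.2.1 handles size $\omega$. For an uncountable size, Lemma 4.2.3 gives a solution over $N_{\xi^*}$. By 4.1.2 this set includes $X\cup E$, so we have a solution. ∎

Since a set may raise finitely many questions at once, we can treat many colorings together.

**Theorem 4.4.1.** Let $X$ be infinite, and let $F_i$ be a coloring of $X$ for each $i\in X$. There is a cofinal $H$ such that, whenever $i\in a\in H$, the color $F_i(a,b)$ is the same for all $b\in H$ which properly include $a$.

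*Proof.* Form a survey with $P=X$. The questions are the triples $(i,a,k)$, where $i\in X$, $a\in\mathrm{Fin}(X)$, and $k$ is a value of $F_i$. The answers are *yes* and *no*. The set $b$ answers *yes* to $(i,a,k)$ iff $a\subsetneq b$ and $F_i(a,b)=k$. The set $a$ raises the finitely many questions $(i,a,k)$ with $i\in a$.

Take a solution and let $H=\{b_m:m\in M\}$. By COVER, $H$ is cofinal.

Suppose $i\in b_m\subsetneq b_n$. Then $m\ne n$, and $m\in b_n$ by MARK. So $b_n$ respects $m$. Hence $F_i(b_m,b_n)=k$ iff $T(i,b_m,k)$ is *yes*, and this does not depend on $n$. ∎

*Proof of Theorem 1.1.1.* Given a coloring $F$, apply 4.4.1 with every $F_i$ equal to $F$, and discard the empty set from $H$. Each $a\in H$ has a single color with all larger members of $H$. Sort the members of $H$ by that color.

One of the finitely many classes is cofinal. Otherwise, each class would fail to cover some finite set, and no member of $H$ would include the union of these sets. On a cofinal class, $F$ is constant. ∎

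# 5 Sets and Their Surpluses

For $A,B\subseteq X$, the *surplus* of $B$ over $A$ in a finite set $b$ is
$$d_{A,B}(b)=|B\cap b|-|A\cap b| .$$
Katz says that one set of natural numbers *outpaces* another when its surplus is positive in all sufficiently long initial segments. This leaves some comparisons undecided, and his ultrafilter decides them. We can now choose the finite sets so that, for as many comparisons as there are points, nothing is left undecided.

A *tail* of a cofinal family $H$ consists of the members of $H$ which include some given finite set.

**Theorem 5.1.** Let $X$ be infinite, and let $\mathcal D$ be a family of at most $|X|$ functions from $\mathrm{Fin}(X)$ to the integers. There is a cofinal $H$ such that each $d\in\mathcal D$ is, on some tail of $H$,

(a) constant, or

(b) positive and strictly increasing, or

(c) negative and strictly decreasing.

*Proof.* We may assume $\mathcal D$ is non-empty and list it as $d_i$, for $i\in X$. Let $F_i(a,b)$ record the sign of $d_i(b)$ and the sign of $|d_i(b)|-|d_i(a)|$. Take $H$ from 4.4.1 and fix $i$.

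Pick a member of $H$ which contains $i$. On the larger members of $H$, the sign of $d_i$ is constant. So there is a tail $H'$ whose members all contain $i$ and on which $d_i$ has constant sign.

Suppose that $|d_i|$ is bounded on some tail of $H'$. Then it takes some one value on a cofinal subfamily of $H'$. Pick $a$ in that subfamily. Some larger $b\in H$ has $|d_i(b)|=|d_i(a)|$, so all do. This gives (a).

Otherwise, every $a\in H'$ has a larger $b\in H$ with $|d_i(b)|>|d_i(a)|$. Again, all larger members must do the same. This gives (b) or (c). ∎

**Corollary 5.2.** Let $\mathcal A$ be a family of at most $|X|$ subsets of an infinite set $X$. There is a cofinal $H$ such that, for any $A,B\in\mathcal A$, either $A$ and $B$ have equal counts throughout a tail of $H$, or one of them has a positive, nondecreasing surplus over the other throughout a tail.

*Proof.* Apply 5.1 to the functions $d_{A,B}$. ∎

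The resulting comparison makes a whole larger than each of its proper parts, since every point belongs to all the sets in some tail.

Our argument concerns pairs. It fixes the answers to a set's questions only after the candidates for that set have been chosen, and for longer chains this does not seem to be enough.

**Open Problem.** Does ZFC prove the analogue of PARTITION for triples $a\subsetneq b\subsetneq c$?

# Appendix

We work in ZFC, and identify each ordinal with the set of its predecessors. The *natural sum* of two ordinals is symmetric and strictly increasing in each argument; nothing else about it is used.

$H(\theta)$ is the set of sets whose transitive closures have cardinality less than $\theta$. For the structure in Section 4.1, we assume these familiar facts:

(a) $\mathrm{Hull}(Z)$ is an elementary submodel which includes $Z$. It has cardinality $\max(\omega,|Z|)$, and it increases with $Z$.

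(b) The union of a chain of elementary submodels is an elementary submodel.

(c) Every finite subset of an elementary submodel is a member of it, and every finite member is a subset of it.
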